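\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfa}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Emptiness for Probabilistic Automata\\ of Bounded Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the complexity of the emptiness problem for Probabilistic Finite Automata (PFA) of bounded ambiguity, over every alphabet with at least two letters. For finitely ambiguous PFA we prove that the problem is NEXPTIME-complete, where the previous lower bound was PSPACE-hardness. For $k$-ambiguous PFA with $k\ge 2$ fixed, we solve instances of size $N$ in time $N^{O(\log N)}$ and prove that time $N^{o(\log N)}$ is impossible under the Exponential Time Hypothesis. Under that hypothesis the problem is therefore neither in P nor NP-hard, and the known quasi-polynomial algorithm for $k=2$ cannot be made polynomial. If $k$ is given in unary as part of the input, the problem is PSPACE-complete. Our quasi-polynomial lower bound also holds for the stochastic shortest path problem with normally distributed edge lengths.
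\end{abstract}

\section{Introduction}

Probabilistic Finite Automata (PFA), introduced by Rabin \cite{Ra63}, replace the nondeterministic choices of a finite automaton by random ones. A PFA $\pfa$ thus assigns to each input word $w$ an acceptance probability $\pfa(w)$.

The basic decision question for this model is \emph{emptiness}: given $\pfa$ and a rational cutpoint $\lambda$, is there a word with $\pfa(w)\ge\lambda$? The \emph{strict} version asks for $\pfa(w)>\lambda$, and the \emph{$\lambda$-reachability} problem asks for $\pfa(w)=\lambda$. Emptiness is undecidable in general \cite{Paz71}; see \cite{Rote24} for a recent account.

A natural way to recover decidability is to limit the \emph{ambiguity} of the automaton, that is, the number of accepting runs on a word. A PFA is $k$-ambiguous if this number never exceeds $k$, and finitely ambiguous if it is $k$-ambiguous for some $k$. Little more can be allowed. Emptiness is undecidable when the number of runs grows quadratically with the length of the word \cite{FRW22}, and even when it grows linearly \cite{DJL21}. It also stays undecidable for polynomially ambiguous PFA with commuting transition matrices \cite{Bell22}.

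The decidable side was mapped out by Fijalkow, Riveros and Worrell \cite{FRW22}. They showed that emptiness for finitely ambiguous PFA is PSPACE-hard and in NEXPTIME. They placed it in NP for each fixed $k$, and in quasi-polynomial time for $k=2$. Bell and Semukhin \cite{BS23} then classified the problem by ambiguity and alphabet size together. They obtained NP-hardness and an EXPTIME upper bound for polynomially ambiguous PFA over one letter, and NP-hardness for two commuting matrices of fixed dimension. To our knowledge, both gaps left in \cite{FRW22} have remained open: the one between PSPACE and NEXPTIME, and the one between P and NP for fixed $k\ge2$.

We close both gaps, the second under the Exponential Time Hypothesis (ETH). Over any alphabet with at least two letters, strict and nonstrict emptiness are:
\begin{itemize}
\item NEXPTIME-complete for finitely ambiguous PFA [Theorem~\ref{thm:finite}].
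\item Solvable in time $N^{O(\log N)}$, and under ETH not in time $N^{o(\log N)}$, for $k$-ambiguous PFA with any fixed $k\ge 2$ [Theorem~\ref{thm:fixed}]. Here $N$ is the size of the instance.
\end{itemize}
We also observe that the problems are PSPACE-complete when $k$ is given in unary [Proposition~\ref{prop:unaryk}]. The resulting classification is shown below. The one-letter case studied in \cite{BS23} is not settled here.

\begin{center}
\begin{tabular}{l|l|l}
Ambiguity & Known \cite{FRW22,DJL21} & This paper\\ \hline
$1$ & in P & \\
$2$ & quasi-polynomial time & $N^{\Theta(\log N)}$ under ETH\\
fixed $k\ge3$ & in NP & $N^{\Theta(\log N)}$ under ETH\\
$k$ given in unary & PSPACE-hard, in NEXPTIME & PSPACE-complete\\
finite & PSPACE-hard, in NEXPTIME & NEXPTIME-complete\\
linear & undecidable &
\end{tabular}
\end{center}

The case of fixed $k$ is connected, as observed in \cite{FRW22}, to parametric shortest paths. Suppose the edges of an $n$-vertex graph carry weights in $\R^2$. The convex hull of the path weights has $n^{O(\log n)}$ vertices \cite{Gus80}, and Carstensen \cite{Car83} showed that this many can occur; see also \cite{MS01,GR19}. Her examples defeat algorithms that list all the vertices, but they do not show that finding the best one is hard. Our reduction does show this. It also applies to the stochastic shortest path problem of Nikolova, Kelner, Brand and Mitzenmacher \cite{NKBM06}, for which they gave an $n^{O(\log n)}$ algorithm [Corollary~\ref{cor:ssp}].

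The NEXPTIME lower bound rests on an automaton with $O(m)$ states that selects a uniformly random position in a suitably annotated word of length $2^m$, while making at most $m$ choices on any word. With it, finite ambiguity suffices to compare two exponentially long strings. The comparison itself, through radix expansions and the function $x(1-x)$, is the one used in undecidability proofs for PFA \cite{Paz71,BMT77,FRW22}.

For the ETH lower bound we build a graph of size $2^{O(t)}$ whose path weights lie on or above a parabola and touch it at $2^{t^2}$ points, one for each assignment to $t^2$ Boolean variables. The threefold recursion follows the pattern of \cite{Car83,MS01}, and it borrows and restores a register in the manner of Ben-Or and Cleve \cite{BC92}. What we add is the exact parabola. It lets us force many copies of the graph to choose the same assignment, so that each copy can test one clause.

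\section{Probabilistic Finite Automata and Notation}

A PFA with $n$ states over an alphabet $\Sigma$ is a triple $\pfa=(u,\{M_a\mid a\in\Sigma\},v)$. Here $u\in\Q^n$ is a probability distribution, each $M_a\in\Q^{n\times n}$ is row stochastic, and $v\in\{0,1\}^n$ marks the final states. For $w=a_1\cdots a_r$ we set
\[
\pfa(w)=u^TM_{a_1}\cdots M_{a_r}v .
\]
Rational numbers are written in binary. In constructions we let probabilities sum to less than $1$, and the missing mass is understood to go to a non-final absorbing state. Complexity statements about emptiness refer to the question whether a word reaching the cutpoint \emph{exists}.

ETH is the assumption that satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $2^{o(n)}$ \cite{IP01}.

\subsection{PFA Ambiguity}

A \emph{run} on $w=a_1\cdots a_r$ is a sequence of states $q_0,\ldots,q_r$, and its probability is $u_{q_0}\prod_{i}M_{a_i}(q_{i-1},q_i)$. The run is \emph{accepting} if this probability is positive and $q_r$ is final. Thus $\pfa(w)$ is the total probability of the accepting runs on $w$. The automaton is \emph{$k$-ambiguous} if no word has more than $k$ accepting runs, and \emph{finitely ambiguous} if this holds for some $k$. Finite ambiguity can be tested in polynomial time \cite{WS91}. We treat the ambiguity bound as a promise on the input.

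A deterministic finite automaton (DFA) is a $1$-ambiguous PFA with values in $\{0,1\}$. We will use the following standard constructions.

\begin{lem}\label{lem:closure}
Let $\pfa_i$ be a $k_i$-ambiguous PFA over $\Sigma$, for $1\le i\le r$. The following can be built in polynomial time.
\begin{enumerate}
\item A $(k_1+\cdots+k_r)$-ambiguous PFA computing $\sum_i c_i\pfa_i(w)$, for given rationals $c_i\ge0$ with sum at most $1$.
\item A $k_1k_2$-ambiguous PFA computing $\pfa_1(w)\pfa_2(w)$.
\item A $k_1$-ambiguous PFA over $\{0,1\}$ that takes the value $\pfa_1(w)$ on the encoding of $w$ under a fixed-length code, and the value $0$ on words that are not encodings.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take the direct sum and scale the initial vectors. For (2) take the Kronecker product. For (3), choose an injective code of length $c=\max\{1,\lceil\log_2|\Sigma|\rceil\}$. A state is a pair $(q,x)$, where $q$ is a state of $\pfa_1$ and $x$ is a buffer of fewer than $c$ bits. When the $c$-th bit arrives, the automaton empties the buffer and applies the matrix of the encoded letter, or rejects if there is no such letter. Initial and final states have an empty buffer. Accepting runs of the two automata are in a probability-preserving bijection.
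\end{proof}

All cutpoints in our reductions are positive. By part (3), it therefore suffices to prove lower bounds over an alphabet that is part of the input.

\section{Finitely Ambiguous PFA}

Our first main result is unconditional.

\begin{thm}\label{thm:finite}
Strict and nonstrict emptiness for finitely ambiguous PFA are NEXPTIME-complete, and $\lambda$-reachability is NEXPTIME-hard. The lower bounds hold over a binary alphabet.
\end{thm}

The proof uses three lemmas. The first gives the upper bound and is due to \cite{FRW22}. We include a proof to keep the paper self-contained.

\begin{lem}\label{lem:short}
Let $\pfa$ be a finitely ambiguous PFA with $n$ states. For every word $w$ there is a word $w'$ with $|w'|<2^nn!$ and $\pfa(w')\ge\pfa(w)$.
\end{lem}

\begin{proof}
We may assume $\pfa(w)>0$. Let $A_i$ be the set of states occupied at time $i$ by the accepting runs on $w$.

Suppose that $A_i=A_j=A$ with $i<j$, and write $w=xyz$ with $|x|=i$ and $|xy|=j$. Let $C\in\N^{A\times A}$ count the paths of positive probability labelled $y$ between states of $A$. No row or column of $C$ is zero. Let $s_r$ be the sum of the entries of $C^r$. The word $xy^rz$ has at least $s_r$ accepting runs, so the sequence $s_r$ is bounded. Every column sum of $C^r$ is at least $1$, so a row of $C$ with sum at least $2$ would give $s_{r+1}>s_r$ for all $r$. Hence $C$ is a permutation matrix.

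If $|w|\ge 2^nn!$, then some set $A$ occurs at more than $n!$ times. Two of the permutations leading from the first of these times to each of them coincide. So there are $i<j$ with $A_i=A_j$ for which $C$ is the identity. Every accepting run is then in the same state at times $i$ and $j$, and that state determines the segment between them. Deleting these segments maps the accepting runs on $xyz$ injectively to accepting runs on $xz$, and decreases no probability. Repeating this gives $w'$.
\end{proof}

For the lower bound, fix $m\ge1$ and an alphabet $\Sigma$ in which every letter $a$ has a \emph{height} $h(a)\in\{0,\ldots,m\}$. Call $a_1\cdots a_L$ a \emph{ruler word} if $L=2^m$ and, for every $i$, the height $h(a_i)$ is the exponent of the largest power of $2$ dividing $i$. For $m=3$ the heights are $0,1,0,2,0,1,0,3$.

\begin{lem}\label{lem:ruler}
The set of ruler words is the intersection of the languages of $m+1$ DFAs $\mathcal D_0,\ldots,\mathcal D_m$, each with at most three states.
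\end{lem}

\begin{proof}
Let $\mathcal D_m$ check that exactly one letter has height $m$. For $j<m$, let $\mathcal D_j$ ignore letters of height less than $j$, and check that the other letters form consecutive pairs consisting of a letter of height $j$ followed by a letter of greater height. These conditions say that the sequence of heights is obtained from the one-term sequence $m$ by inserting $j$ before every existing term, for $j=m-1,\ldots,0$ in turn. This produces exactly the heights of a ruler word.
\end{proof}

The next lemma is the key step. The obvious automaton for the sum below may stop at any position, so its ambiguity grows with the length of the input. We instead choose the stopping position one binary digit at a time.

\begin{lem}\label{lem:sampler}
Given functions $\delta,\varphi:\Sigma\to\Q\cap[0,1]$, we can build in polynomial time a $2^m$-ambiguous PFA $\mathcal S$ such that, for every ruler word $w=a_1\cdots a_L$,
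\[
\mathcal S(w)=2^{-m}\sum_{i=1}^{L}\delta(a_1)\cdots\delta(a_{i-1})\,\varphi(a_i).
\]
\end{lem}

\begin{proof}
The states are $s_0,\ldots,s_{m-1}$, a state $s_*$, and one final state $q_F$. For $0\le j\le m$ define a probability distribution $\mu_j$ by
\[
\mu_j(s_l)=2^{l-j}\quad(0\le l<j),\qquad \mu_j(s_*)=2^{-j}.
\]
The initial distribution is $\mu_m$. On a letter $a$ the transitions are as follows.
\begin{itemize}
\item If $h(a)\ne j$, then $s_j$ loops with probability $\delta(a)$.
\item If $h(a)=j$, then $s_j$ moves to each state $s$ with probability $\delta(a)\mu_j(s)$.
\item The state $s_*$ moves to $q_F$ with probability $\varphi(a)$.
\item The state $q_F$ loops with probability $1$.
\end{itemize}
An accepting run visits the states $s_j$ for $j$ in some set $J\subseteq\{0,\ldots,m-1\}$, in decreasing order, and then $s_*$ and $q_F$. On any input word, ruler or not, the set $J$ determines the run. Hence $\mathcal S$ is $2^m$-ambiguous.

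Now let $w$ be a ruler word and fix $J$. We claim that the run enters $s_j$ after reading $p=\sum_{l\in J,\,l>j}2^l$ letters. This holds for the largest $j\in J$. If it holds for $j$, then $p$ is a multiple of $2^{j+1}$, so the next letter of height $j$ is at position $p+2^j$. The run leaves $s_j$ on that letter, which proves the claim by induction.

The run therefore enters $s_*$ after $i-1=\sum_{j\in J}2^j$ letters and moves to $q_F$ on $a_i$. The factors contributed by the distributions $\mu_j$ telescope to $2^{-m}$. So the run has probability $2^{-m}\delta(a_1)\cdots\delta(a_{i-1})\varphi(a_i)$. As $J$ varies, $i$ takes each value in $\{1,\ldots,L\}$ exactly once.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:short}, emptiness can be decided by guessing a word of exponential length and computing its acceptance probability exactly. Both versions are thus in NEXPTIME.

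For hardness we reduce from the following tiling problem, which is NEXPTIME-complete \cite{Fu84,Pap94}. The input is a set of tiles $T=\{1,\ldots,B-1\}$, relations $H,V\subseteq T\times T$, and an integer $n\ge1$ in unary. Put $M=2^n$. The question is whether an $M\times M$ array can be filled with tiles so that its first entry is $1$, horizontally adjacent pairs lie in $H$, and vertically adjacent pairs lie in $V$.

\medskip\noindent\textbf{Encoding tilings.}
Let $m=2n$ and $L=2^m=M^2$. A letter is a tuple $(h,f,o,c)$ consisting of a height $h\in\{0,\ldots,m\}$, a flag $f\in\{0,1\}$, a tile $o\in T$ and a \emph{claim} $c\in T\cup\{0\}$. We require that $c=0$ or $(o,c)\in V$. A word lists the array row by row, and each claim predicts the tile in the same column of the next row.

Call a word with letters $(h_i,f_i,o_i,c_i)$ \emph{well formed} if it is a ruler word and:
\begin{itemize}
\item $f_i=1$ exactly when $i\le M$;
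\item $o_1=1$, and $(o_i,o_{i+1})\in H$ whenever $M\nmid i$.
\end{itemize}
In a ruler word, $M\mid i$ if and only if $h_i\ge n$. So the two conditions can be checked on ruler words by a DFA $\mathcal D_{m+1}$ of polynomial size. By Lemma~\ref{lem:ruler}, a word is well formed if and only if all of $\mathcal D_0,\ldots,\mathcal D_{m+1}$ accept it.

For a well-formed word define
\[
\alpha=\sum_{i=1}^{L}c_iB^{-i},\qquad \beta=\sum_{i=1}^{L-M}o_{i+M}B^{-i}.
\]
Finite expansions in base $B$ are unique. Hence $\alpha=\beta$ if and only if $c_i=o_{i+M}$ for all $i\le L-M$ and $c_i=0$ for all other $i$. It follows that a tiling exists if and only if some well-formed word has $\alpha=\beta$. Moreover, $\alpha\ne\beta$ implies $|\alpha-\beta|\ge B^{-L}$.

\medskip\noindent\textbf{Comparing $\alpha$ and $\beta$.}
Let $e=1$ for letters of height $m$, and $e=0$ for all others. In a ruler word only the last letter has $e=1$. Apply Lemma~\ref{lem:sampler} with the following four choices.
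\begin{center}
\begin{tabular}{c|c|c|c}
 & $\delta$ & $\varphi$ & value on well-formed words\\ \hline
$\mathcal S_1$ & $1/B$ & $c/B$ & $2^{-m}\alpha$\\
$\mathcal S_2$ & $1/B$ & $(B-1-c+e)/B$ & $2^{-m}(1-\alpha)$\\
$\mathcal S_3$ & $B^{f-1}$ & $(1-f)\,o/B$ & $2^{-m}\beta$\\
$\mathcal S_4$ & $B^{f-1}$ & $(1-f)(B-1-o+e)/B$ & $2^{-m}(1-\beta)$
\end{tabular}
\end{center}
The second and fourth rows use the identity $\sum_{i=1}^r(B-1)B^{-i}+B^{-r}=1$. By Lemma~\ref{lem:closure}, we can build a finitely ambiguous PFA computing
\[
\mathcal Q(w)=\frac{\mathcal S_1(w)+\mathcal S_4(w)}{2}\cdot\frac{\mathcal S_2(w)+\mathcal S_3(w)}{2}.
\]
On well-formed words, $\mathcal Q(w)=\kappa\,(1-(\alpha-\beta)^2)$, where $\kappa=4^{-m-1}$.

\medskip\noindent\textbf{The cutpoint.}
Let $\mathcal Z$ be the $1$-ambiguous PFA with $\mathcal Z(w)=(16B^2)^{-|w|}$. Since $2L>m+1$, we have $0<\mathcal Z(w)<\kappa B^{-2L}$ when $|w|=L$. Define
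\[
\pfa(w)=\frac{1}{m+3}\left(\sum_{j=0}^{m+1}\mathcal D_j(w)+\frac{\mathcal Q(w)+\mathcal Z(w)}{2}\right),
\qquad
\lambda=\frac{m+2+\kappa/2}{m+3}.
\]
The PFA $\pfa$ is finitely ambiguous, and both $\pfa$ and $\lambda$ are computable in polynomial time.

If $w$ is not well formed, then some $\mathcal D_j$ rejects it, so $\pfa(w)\le(m+2)/(m+3)<\lambda$. If $w$ is well formed, then
\[
\pfa(w)-\lambda=\frac{\mathcal Z(w)-\kappa(\alpha-\beta)^2}{2(m+3)}.
\]
This is positive if $\alpha=\beta$ and negative otherwise. Hence strict and nonstrict emptiness are both NEXPTIME-hard.

If we omit the term $\mathcal Z(w)$, then $\pfa(w)=\lambda$ exactly when $w$ is well formed and $\alpha=\beta$. This proves the claim for $\lambda$-reachability. Finally, Lemma~\ref{lem:closure}(3) makes the alphabet binary.
\end{proof}

\section{PFA of Fixed Ambiguity}

We now bound the number of accepting runs by a constant.

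\begin{thm}\label{thm:fixed}
Fix $k\ge2$, and let $N$ denote the size of an instance.
\begin{enumerate}
\item Strict and nonstrict emptiness for $k$-ambiguous PFA are decidable in time $N^{O(\log N)}$.
\item Satisfiability of a 3-CNF formula with $n$ variables reduces in time $2^{O(\sqrt n)}$ to each of these problems, for $2$-ambiguous PFA over a binary alphabet. Hence, under ETH, neither problem is decidable in time $N^{o(\log N)}$.
\end{enumerate}
\end{thm}

We treat the lower bound first. Its core is a family of graphs whose edges carry labels $(x,y,z)\in\Q^3$. For a path we write $(X,Y,Z)$ for the sum of its labels. We want some paths to satisfy $Y=X^2$, where $X$ encodes a long sequence of digits. Appending a digit $d$ turns $X^2$ into $X^2+2\eps dX+\eps^2d^2$, so the difficulty is the product $dX$. Storing all the digits in the vertices would make the graph too large. Instead each vertex holds a single register value $r$, and the third coordinate accumulates $rX$. Comparing passes made with different register values then yields $dX$.

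Fix $t\ge1$ and put $B=2^t$, $R=tB$ and $C=60\cdot3^tR^2$. A \emph{digit} is an element of $\{0,\ldots,B-1\}$. Define
\[
Q_0=1,\qquad \eps_{i+1}=\frac1{CQ_i^2},\qquad Q_{i+1}=\frac{6Q_i}{\eps_{i+1}^2}.
\]
Since $Q_{i+1}=6C^2Q_i^5$, the integer $Q_t$ has $2^{O(t)}$ bits. For a vector of digits $\mathbf d=(d_1,\ldots,d_i)$ let
\[
\xi(\mathbf d)=\eps_1d_1+\cdots+\eps_id_i .
\]
This is a multiple of $1/Q_i$, and $\eps_{i+1}B<1/Q_i$. By induction, $\xi$ is injective on vectors of any given length.

The graph $G_i$, for $0\le i\le t$, has $3^i$ layers. The vertices of each layer are indexed by the \emph{register values} $0,\ldots,R$, and edges lead from one layer to the next. Every edge has a label, a \emph{level} and a digit. The graph $G_0$ is a single layer with no edges.

To form $G_{i+1}$, write $\eps=\eps_{i+1}$ and place three copies of $G_i$ one after another. Their edges keep their levels and digits, but a label $(x,y,z)$ is changed to
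\[
\left(\tfrac x3,\ \tfrac y3-\eps z,\ z\right),\qquad
\left(\tfrac x3,\ \tfrac y3+2\eps z,\ 0\right),\qquad
\left(\tfrac x3,\ \tfrac y3-\eps z,\ 0\right)
\]
in the first, second and third copy respectively. For every register value $r$ and digit $d$ we then add the following edges, of level $i+1$ and digit $d$, whenever their endpoints exist:
\begin{itemize}
\item from $r$ in the last layer of the first copy to $r+d$ in the first layer of the second, with label $(\eps d/2,\ \eps^2d^2/2,\ \eps rd)$;
\item from $r$ in the last layer of the second copy to $r-d$ in the first layer of the third, with label $(\eps d/2,\ \eps^2d^2/2,\ 0)$.
\end{itemize}
A \emph{traversal} of $G_i$ is a path from its first layer to its last. It has $3^i-1$ edges, and these include edges of every level $1,\ldots,i$. We call a traversal \emph{tight} if $Y=X^2$.

\begin{lem}\label{lem:gadget}
The following hold for $0\le i\le t$.
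\begin{enumerate}
\item Every coordinate of every label of $G_i$ is a multiple of $1/Q_i$ and lies in $[-1,1]$.
\item Every traversal satisfies $Y\ge X^2$.
\item A tight traversal that starts at register value $r$ also ends at $r$, and has $Z=rX$. Moreover $X=\xi(\mathbf d)$ for a vector $\mathbf d=(d_1,\ldots,d_i)$ such that every edge of level $l$ on the traversal has digit $d_l$.
\item For every vector $\mathbf d$ of $i$ digits and every $0\le r\le R-iB$, there is a tight traversal starting at $r$ with $X=\xi(\mathbf d)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$. For $i=0$ all traversals are empty and the claims are trivial. Assume them for $i$, and write $\eps=\eps_{i+1}$. Claim (1) for $i+1$ follows from the definition of $Q_{i+1}$ and the inequalities $2\eps\le2/3$ and $\eps R^2\le1$.

A traversal of $G_{i+1}$ consists of three traversals of $G_i$, joined by two edges with digits $d$ and $d'$. Let $(X_j,Y_j,Z_j)$, for $j=1,2,3$, be the sums along the three parts, taken with the labels of $G_i$. Put $\bar X=(X_1+X_2+X_3)/3$. Then
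\begin{align*}
X&=\bar X+\eps\,\frac{d+d'}2,\\
Y&=\frac{Y_1+Y_2+Y_3}3+\eps\,(2Z_2-Z_1-Z_3)+\eps^2\,\frac{d^2+d'^2}2 .
\end{align*}
Consequently
\begin{equation}\label{eq:defect}
Y-X^2=\Delta+\eps E+\eps^2\,\frac{(d-d')^2}4,
\end{equation}
where
\begin{align*}
\Delta&=\frac13\sum_{j}(Y_j-X_j^2)+\frac19\sum_{j<l}(X_j-X_l)^2,\\
E&=2Z_2-Z_1-Z_3-(d+d')\bar X .
\end{align*}
By the induction hypothesis, $\Delta$ is a nonnegative multiple of $1/(9Q_i^2)$.

Suppose first that $\Delta>0$. Each $X_j$ and $Z_j$ has absolute value at most $3^t$, so $|E|\le6B\cdot3^t$. Thus $\eps|E|\le1/(10Q_i^2)<\Delta$, and \eqref{eq:defect} gives $Y>X^2$.

Suppose now that $\Delta=0$. Then all three parts are tight and $X_1=X_2=X_3=\bar X$. Since $\xi$ is injective, the three parts have the same digit vector $\mathbf d$. Each part restores the register. So if the traversal starts at $r$, the parts start at $r$, $r+d$ and $r+d-d'$, and
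\[
2Z_2-Z_1-Z_3=\bigl(2(r+d)-r-(r+d-d')\bigr)\bar X=(d+d')\bar X .
\]
Hence $E=0$. By \eqref{eq:defect} we get $Y\ge X^2$, with equality exactly when $d=d'$. This proves (2). When $d=d'$ the traversal ends at $r$, and
\[
X=\bar X+\eps d=\xi(\mathbf d,d),\qquad Z=Z_1+\eps rd=rX .
\]
This proves (3).

For (4), let $(\mathbf d,d)$ and $r\le R-(i+1)B$ be given. Both $r$ and $r+d$ are at most $R-iB$. So there are tight traversals of $G_i$ with $X=\xi(\mathbf d)$ starting at $r$, $r+d$ and $r$. Join them by two edges with digit $d$. This is the case $\Delta=0$ and $d=d'$ above.
\end{proof}

The next lemma uses one copy of $G_t$ for each occurrence of a literal. Strict convexity of the parabola keeps the copies consistent.

\begin{lem}\label{lem:formula}
Let $\Phi$ be a CNF formula with at most $t^2$ variables. In time $2^{O(t)}|\Phi|^{O(1)}$ we can compute positive integers $\ell$ and $D$, and an acyclic graph $G$ with a source and a target, such that:
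\begin{enumerate}
\item each edge $e$ has a label $(x_e,y_e)$ whose coordinates are multiples of $1/D$ in $[-1,1]$;
\item every source--target path has exactly $\ell$ edges and satisfies $Y\ge X^2$;
\item some source--target path satisfies $Y=X^2$ if and only if $\Phi$ is satisfiable.
\end{enumerate}
Also, $\ell$ is at most $2^{O(t)}|\Phi|$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ has $m\ge1$ clauses, none of them empty. Split the variables into $t$ groups of at most $t$. Read a vector $(d_1,\ldots,d_t)$ of digits as an assignment, with the bits of $d_l$ giving the values of group $l$.

Let $a$ be a literal whose variable lies in group $l$. Form $G[a]$ from $G_t$ by deleting the edges of level $l$ whose digit makes $a$ false. In the first and last layers keep only register value $0$, and take these two vertices as source and target. For each clause, put the graphs $G[a]$ of its literals in parallel by identifying their sources and identifying their targets. Then put the $m$ clause graphs in series. Replace each label $(x,y,z)$ by $(x/m,y/m)$, and set $\ell=m(3^t-1)$ and $D=mQ_t$. The graph $G_t$ and its labels have size $2^{O(t)}$, which gives the time bound. Claim (1) follows from Lemma~\ref{lem:gadget}(1).

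A source--target path consists of one traversal of $G_t$ for each clause. Let $(X_j,Y_j)$ be the sums along the $j$-th traversal, taken with the labels of $G_t$. Then
\[
Y-X^2=\frac1m\sum_{j}(Y_j-X_j^2)+\frac1{m^2}\sum_{j<l}(X_j-X_l)^2\ge0 .
\]
Equality forces all the traversals to be tight with the same value of $X_j$. By Lemma~\ref{lem:gadget}(3) and the injectivity of $\xi$, they then share a digit vector $\mathbf d$. Each traversal lies in some $G[a]$ and contains an edge of the level of $a$. So $\mathbf d$ satisfies a literal of every clause.

Conversely, let $\mathbf d$ satisfy $\Phi$. Lemma~\ref{lem:gadget}(3) and (4) give a tight traversal from $0$ to $0$ with digit vector $\mathbf d$. It lies in $G[a]$ for every literal $a$ that $\mathbf d$ makes true. Using it once in each clause gives $Y=X^2$.
\end{proof}

We next show that two accepting runs are enough to measure $Y-X^2$.

\begin{lem}\label{lem:tworuns}
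Given $G$, $\ell$ and $D$ as in Lemma~\ref{lem:formula}, we can compute in polynomial time a $2$-ambiguous PFA $\pfa$ and a cutpoint $\lambda>0$ with the following property. If some source--target path has $Y=X^2$, then $\pfa(w)>\lambda$ for some word $w$. Otherwise $\pfa(w)<\lambda$ for all $w$.
\end{lem}

\begin{proof}
Let $\delta=1/(8\cdot3^\ell D^2)$. For each edge $e$ define
\[
p_e^{\pm}=\frac12\left(1\pm\delta x_e+\delta^2\,\frac{x_e^2-y_e}2\right)\in(0,1).
\]
The alphabet is the set of edges of $G$. The states form two copies of the vertex set, marked $+$ and $-$. The two sources have initial probability $1/2$ each, and the two targets are final. On the letter $e$, the tail of $e$ moves to the head of $e$ in the same copy, with probability $p_e^+$ or $p_e^-$ according to the copy. A word has two accepting runs if it is a source--target path, and none otherwise.

Let $w$ be a source--target path. Expanding in powers of $\delta$ gives
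\[
\prod_{e\in w}2p_e^{\pm}=1\pm\delta X+\delta^2\,\frac{X^2-Y}2+\rho^{\pm},
\]
where $\rho^\pm$ collects the terms of degree at least $3$. In each of the $\ell$ factors, the absolute values of the coefficients sum to at most $3$. Hence $|\rho^\pm|\le3^\ell\delta^3=\delta^2/(8D^2)$. Averaging the two products cancels the linear terms:
\[
2^\ell\,\pfa(w)=1-\delta^2\,\frac{Y-X^2}2+\rho,\qquad|\rho|\le\frac{\delta^2}{8D^2}.
\]
The number $Y-X^2$ is either $0$ or at least $1/D^2$. So the cutpoint $\lambda=2^{-\ell}\bigl(1-\delta^2/(4D^2)\bigr)$ has the required property. All the numbers used have $O(\ell+\log D)$ bits.
\end{proof}

We turn to the upper bound. The following translation into a path problem is essentially that of \cite{FRW22}.

Let $\pfa$ be a $k$-ambiguous PFA, and let $1\le j\le k$. The graph $\Gamma_j$ has a source, a target, and a vertex $(\mathbf q,\sim)$ for each $j$-tuple $\mathbf q$ of states and each equivalence relation $\sim$ on $\{1,\ldots,j\}$. The relation records which of $j$ runs have coincided so far. Each edge $e$ carries $j$ weights $p_{e,1},\ldots,p_{e,j}$, and it is present only if they are all positive. The edges are:
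\begin{itemize}
\item from the source to $(\mathbf q,\sim)$, where $i\sim l$ if and only if $q_i=q_l$, with weights $u_{q_i}$;
\item for each letter $a$, from $(\mathbf q,\sim)$ to $(\mathbf q',\sim')$, where $i\sim'l$ if and only if $i\sim l$ and $q'_i=q'_l$, with weights $M_a(q_i,q'_i)$;
\item from $(\mathbf q,=)$ to the target if all $q_i$ are final, with weights $1$.
\end{itemize}
For a source--target path $\pi$, which may repeat vertices, let $F(\pi)=\sum_{i=1}^j\prod_{e\in\pi}p_{e,i}$.

\begin{lem}\label{lem:rungraph}
If $\pfa$ is not identically zero, then $\max_w\pfa(w)$ exists. It equals the maximum of $F(\pi)$ over all $j\le k$ and all source--target paths $\pi$ in $\Gamma_j$, and a simple path attains it.
\end{lem}

\begin{proof}
Source--target paths in $\Gamma_j$ correspond to words $w$ together with $j$ pairwise distinct accepting runs on $w$. The value $F(\pi)$ is the total probability of those runs. So $F(\pi)\le\pfa(w)$, with equality when the runs are all the accepting runs on $w$. Since weights are at most $1$, deleting a cycle from $\pi$ does not decrease $F$.
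\end{proof}

The next lemma adapts the doubling argument for parametric shortest paths \cite{Gus80} to several parameters. Quasi-polynomial bounds on the number of such paths are known in every fixed dimension \cite{BFP22}, and we claim no novelty for the counting.

\begin{lem}\label{lem:list}
Fix $j$. Let a graph with edge costs $c_e\in\Q^j$ have description size $S$, and let $H\le S^{O(1)}$ be a power of two. Suppose that there is a source--target path with exactly $H$ edges. In time $S^{O(\log S)}$ we can compute a list of such paths that contains, for every $\omega\in\R^j$, one minimising $\omega\cdot c(\pi)$, where $c(\pi)=\sum_{e\in\pi}c_e$.
\end{lem}

\begin{proof}
A \emph{table of rank $i$} specifies one path with exactly $2^i$ edges from $p$ to $q$, for every pair of vertices $(p,q)$ that has such a path. It is \emph{optimal for $\omega$} if each entry minimises $\omega\cdot c$ among those paths. For each $i$ we compute a family of tables of rank $i$ that contains an optimal table for every $\omega$.

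Given a table $(\pi_{p,q})$ of rank $i$, call the concatenations $\pi_{p,s}\pi_{s,q}$ the \emph{candidates} for $(p,q)$. If the table is optimal for $\omega$, then choosing a cheapest candidate for each pair gives a table of rank $i+1$ that is optimal for $\omega$. With ties broken in a fixed order, this choice depends only on the signs of the linear forms $\omega\cdot(c(\pi)-c(\pi'))$, where $\pi$ and $\pi'$ are candidates for the same pair.

There are $S^{O(1)}$ such forms. In fixed dimension $j$, any $K$ linear forms realise $O(K^j)$ sign vectors. These can be listed in polynomial time by adding one form at a time and testing feasibility by linear programming. We output one table for each sign vector. Tables of rank $0$ are obtained in the same way, with the edges as candidates.

Each rank multiplies the size of the family by $S^{O(1)}$, and there are $O(\log S)$ ranks. The required list consists of the source--target entries of the tables of rank $\log_2H$.
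\end{proof}

We now have all the ingredients of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(1) By Lemma~\ref{lem:rungraph}, it suffices to maximise $F$ in each graph $\Gamma_j$ that has a source--target path, and to compare the best value with $\lambda$. (If there is no such graph, the best value is $0$.) For fixed $k$ these graphs have polynomial size.

Add a loop with weights $1$ at the target, and let $H$ be the least power of two that is at least the number of vertices. We may then restrict attention to paths with exactly $H$ edges. Let $K$ be the product of the denominators of the probabilities in $\pfa$. Every value $F(\pi)$ is a multiple of $K^{-H}$.

Compute in polynomial time rationals $c_{e,i}\ge0$ with $|c_{e,i}+\ln p_{e,i}|\le K^{-H}/(4kH)$, and set
\[
\widetilde F(\pi)=\sum_{i=1}^j\exp(-c_i(\pi)).
\]
The function $e^{-x}$ is $1$-Lipschitz for $x\ge0$, so $|F(\pi)-\widetilde F(\pi)|\le K^{-H}/4$. Hence any path maximising $\widetilde F$ also maximises $F$.

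Let $\pi^*$ maximise $\widetilde F$, and put $\omega_i=\exp(-c_i(\pi^*))$. The list of Lemma~\ref{lem:list} contains a path $\pi$ with $\omega\cdot c(\pi)\le\omega\cdot c(\pi^*)$. By convexity of the exponential function,
\[
\widetilde F(\pi)\ge\widetilde F(\pi^*)-\omega\cdot\bigl(c(\pi)-c(\pi^*)\bigr)\ge\widetilde F(\pi^*).
\]
So the list contains a path maximising $F$. We find it by evaluating $F$ exactly on every listed path. The total time is $N^{O(\log N)}$.

(2) A 3-CNF formula with $n$ variables has $O(n^3)$ distinct clauses. Apply Lemma~\ref{lem:formula} with $t=\lceil\sqrt n\,\rceil$, then Lemma~\ref{lem:tworuns}, and then Lemma~\ref{lem:closure}(3). In time $2^{O(\sqrt n)}$ we obtain a $2$-ambiguous binary PFA and a cutpoint. Some word exceeds the cutpoint if the formula is satisfiable, and every word stays strictly below it otherwise. An algorithm running in time $N^{o(\log N)}=2^{o(\log^2N)}$ would therefore decide satisfiability in time $2^{o(n)}$.
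\end{proof}

By part (1), emptiness for fixed $k$ is not NP-hard unless every problem in NP has a quasi-polynomial algorithm, which ETH excludes.

Lemma~\ref{lem:formula} does not mention automata, and it has a further consequence. In the stochastic shortest path problem of \cite{NKBM06}, edges have independent normally distributed lengths with given means and variances. One seeks a path that maximises the probability of meeting a deadline $\theta$. For a path with total mean $\mu$ and total variance $\sigma^2$, this amounts to maximising $(\theta-\mu)/\sigma$.

\begin{cor}\label{cor:ssp}
Under ETH, no algorithm running in time $N^{o(\log N)}$ decides whether an acyclic graph with positive rational edge means and variances has a source--target path with $\mu+\sigma\le\theta$. This holds even if $\theta$ exceeds the mean of every source--target path.
\end{cor}

\begin{proof}
In the graph of Lemma~\ref{lem:formula}, give the edge $e$ mean $3-x_e$ and variance $9\ell+6\ell x_e+y_e$. Both are positive. Set $\theta=6\ell$. Every source--target path has
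\[
\theta-\mu=3\ell+X>0,\qquad\sigma^2=(3\ell+X)^2+(Y-X^2).
\]
Hence $\mu+\sigma\le\theta$ if and only if $Y=X^2$. We conclude as in Theorem~\ref{thm:fixed}(2).
\end{proof}

Finally we consider the case between our two theorems. It shows that, unless $\mathrm{PSPACE}=\mathrm{NEXPTIME}$, Theorem~\ref{thm:finite} needs superpolynomially many runs.

\begin{prop}\label{prop:unaryk}
Strict and nonstrict emptiness for $k$-ambiguous PFA, with $k$ given in unary as part of the input, are PSPACE-complete, even over a binary alphabet.
\end{prop}

\begin{proof}
The lower bound is the argument of \cite{FRW22}. Deciding whether $k$ given DFAs accept a common word is PSPACE-complete \cite{Ko77}. Their average is a $k$-ambiguous PFA. It exceeds the cutpoint $1-1/(2k)$ on the commonly accepted words and lies below it on all others.

For the upper bound, the case $\lambda=0$ is graph reachability or trivial, so assume $\lambda>0$ and use Lemma~\ref{lem:rungraph}. A vertex of $\Gamma_j$ has a polynomial-size description. So in polynomial space we can guess $j$ and, edge by edge, a source--target path $\pi$ whose length is at most the number of vertices. For each of the $j$ runs we count in binary how often each transition is used.

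By repeated squaring, with numerators and denominators kept separately, comparing $F(\pi)$ with $\lambda$ reduces to finding the sign of an integer given by a polynomial-size circuit over $+,-,\times$. That problem is in PSPACE \cite{ABKM09}. Savitch's theorem removes the nondeterminism.
\end{proof}

\section{Conclusion}

We have classified emptiness for PFA of bounded ambiguity over alphabets with at least two letters. The problem is NEXPTIME-complete for finite ambiguity and PSPACE-complete when the bound on the ambiguity is given in unary. For each fixed bound $k\ge2$, its time complexity under ETH is $N^{\Theta(\log N)}$.

Three questions remain. First, we have not tried to optimise the dependence of the exponent on $k$ in Theorem~\ref{thm:fixed}. Second, we do not know whether $\lambda$-reachability for finitely ambiguous PFA lies in NEXPTIME, since the shortening in Lemma~\ref{lem:short} may change the acceptance probability. Third, our reductions depend on the order of the letters in a word. They therefore do not address the exact complexity for unary or commuting polynomially ambiguous PFA, which was raised in \cite{BS23}.

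\end{document}
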